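\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\title{Simultaneous Embeddability of Two Partitions\\ with Small Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Partitions with Small Blocks}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Athenst\"adt, Hartmann, and N\"ollenburg proved that deciding whether two
partitions of a set have a strong simultaneous embedding is NP-complete. Their
reduction needs blocks of unbounded size. We determine the block size at which
the problem becomes hard: (i)~it is solvable in polynomial time if all blocks
have at most three elements, and (ii)~it is NP-complete for blocks with at most
four elements, even if no two blocks share more than one element. The algorithm
decides whether a graph of maximum degree three can be made planar by
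contracting a matching. Hence it also recognizes string graphs of maximum degree
three in polynomial time. This settles a problem left open by Musta\c{t}\u{a} and
Pergel, by Chudnovsky, Eppstein, and Fischer, and by Devine.
\end{abstract}

\section{Introduction}

Two clusterings of one data set can be compared in a drawing that shows objects
as points and clusters as regions. Such a drawing is most informative if regions
overlap only where they have an object in common. Athenst\"adt, Hartmann, and
N\"ollenburg~\cite{ahn} called these drawings \emph{strong embeddings} and showed
that testing for their existence is NP-complete. The blocks in their reduction
grow with the input formula. At the other extreme, the problem for blocks of size
two is trivial. We locate the border between the two cases.

\begin{theorem}\label{thm:main}
Deciding the strong embeddability of a pair of partitions is
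\begin{enumerate}
\item[(i)] possible in polynomial time if every block has at most three elements;
\item[(ii)] NP-complete if every block has at most four elements, even if any two
blocks share at most one element.
\end{enumerate}
\end{theorem}

The main contribution is part~(i), which we derive from a result on graphs.

\begin{theorem}\label{thm:matching}
Given a loopless multigraph $G$ of maximum degree at most three and a set
$A\subseteq E(G)$, one can decide in polynomial time whether there is a matching
$M\subseteq A$ such that the contracted graph $G/M$ is planar.
\end{theorem}

Section~\ref{sec:structure} shows that, in the absence of small balanced cuts,
all edges that are useful for $M$ are confined to hexagons and to pieces with at
most five outgoing edges. Section~\ref{sec:complexity} solves these pieces
recursively and combines the answers by \textsc{2Sat}. The exponent of the
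running time is very large, and we make no attempt to optimize it.

\subsection{Related Work}

Strong embeddability is a special case of the planar support problem for
hypergraphs, which Johnson and Pollak~\cite{jp} proved NP-complete. Recently,
Devine~\cite{dev} obtained hardness for linear 3-uniform hypergraphs in which each
vertex lies in at most four hyperedges. He left open the case of at most two
hyperedges per vertex, which is the case relevant to pairs of partitions, and
showed that it is equivalent to recognizing string graphs of maximum degree
three.

A \emph{string graph} is an intersection graph of curves in the plane.
Kratochv\'{\i}l~\cite{kr91,kr94} proved that their recognition is NP-hard, and this
holds for maximum degree four; see~\cite{mp}. The case of degree three is posed as
an open problem in~\cite{mp} and~\cite{cef}. Chudnovsky, Eppstein, and
Fischer~\cite[Theorem~7]{cef} showed that a graph $G$ of maximum degree at most
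three is a string graph if and only if $G/M$ is planar for some matching $M$. They
deduced a linear-time algorithm for such graphs of bounded treewidth.
Theorem~\ref{thm:matching} needs no bound on the treewidth.

Musta\c{t}\u{a} and Pergel~\cite{mp} proved hardness for all classes between grid
intersection graphs and string graphs at maximum degree eight. Together
with~\cite{ahn}, this already gives Theorem~\ref{thm:main}(ii) with eight in place
of four. For classes between grid intersection graphs and pseudosegment graphs
they reach degree four. Part~(ii) is thus close to known results, and we include
it to show that part~(i) is best possible. Its proof follows the scheme
of~\cite{kr94,mp,dev}, in which the order of two parallel wires encodes a truth
value.

Our algorithm borrows three general techniques. These are the linear algebra of
crossing parities~\cite{tutte,sch}, recursion along small balanced cuts (see,
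e.g.,~\cite{chitnis}), and the use of SPQR-trees with \textsc{2Sat} for constrained
planarity (see, e.g.,~\cite{dalozzo}).

\subsection{Preliminaries}

Let $\mathcal P_0,\mathcal P_1$ be partitions of a finite set $U$ into
\emph{blocks}. A \emph{simultaneous embedding} draws the elements as distinct
points and each block as a region that is bounded by a simple closed curve and
contains precisely the points of that block; boundaries meet only in crossings.
It is \emph{strong} if every connected component of the intersection of two
regions contains one of the points. A \emph{support} is a graph on $U$ in which
each block induces a connected subgraph. We use embeddings only through the
following result~\cite[Theorem~2]{ahn}: a strong embedding exists exactly when
some support is planar.

The \emph{block multigraph} has a vertex for each block of either partition. Each
element of $U$ is an edge joining its two blocks. The next lemma is a variant
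of~\cite[Theorem~7]{cef} and~\cite[Proposition~6.2]{dev}. Contractions keep
parallel edges.

\begin{lemma}\label{lem:blocks}
If all blocks have at most three elements, then a planar support exists if and
only if the block multigraph $G$ has a matching $M$ with $G/M$ planar.
\end{lemma}

\begin{proof}
In a planar support each block is spanned by a star. The union of these stars is
planar, also if an edge used by two stars is doubled. The elements that are the
center of both of their stars form a matching $M$ of $G$. An element that is the
center of neither has degree two. So the union is a subdivision of $G/M$.

Conversely, let $G/M$ be planar. Name each contracted vertex after its element,
and subdivide every remaining edge by its element. Then contract the vertex of
each unmatched block into one of its neighbors. The result is a planar
support.\qed
\end{proof}

A \emph{solution} of an instance $(G,A)$ is a matching $M\subseteq A$ with $G/M$
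planar. For $X\subseteq V=V(G)$, let $\delta(X)$ be the set of edges with exactly
one end in $X$, and let $d(X)=|\delta(X)|$. We write $e(X,Y)$ for the number of
edges between disjoint sets $X$ and $Y$.

\section{The Structure of Solutions}\label{sec:structure}

Throughout this section, $G$ is a simple 3-edge-connected cubic graph with
$n\ge 2400$ vertices. A vertex set is \emph{small} if it has at most $n/20$
elements. We assume:
\begin{equation}\label{eq:unbreak}
\text{if $d(X)\le 6$, then $X$ or $V\setminus X$ is small.}
\end{equation}
By 3-edge-connectivity, for $\emptyset\ne X\ne V$ each of $G[X]$ and $G-X$ has at
most $d(X)/3$ components.

\subsection{Live Edges}

Let $M$ be an inclusion-minimal solution and $uv\in M$. In every planar embedding
of $G/M$, the two other edges at $u$ \emph{alternate} with the two other edges at
$v$ around the contracted vertex. Otherwise $uv$ could be uncontracted.

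\begin{lemma}\label{lem:live}
One can compute in polynomial time a set $L\subseteq A$ that contains every
minimal solution and such that no two vertex-disjoint cycles of $G$ are joined by
exactly one edge of $L$.
\end{lemma}

\begin{proof}
Regard each edge as a linear form on the cycle space of $G$ over $\mathbb F_2$. For
edges $a,b$ define the bilinear form $(a\wedge b)(C,C')=a(C)b(C')+a(C')b(C)$. Let
$\Omega$ be the span of the forms $a\wedge b$ with $a,b$ adjacent. For a drawing
$\Gamma$ of $G$ in general position, let $\mathrm{cr}(\Gamma)$ be the sum of
$a\wedge b$ over all crossings of two edges $a,b$.

It is classical~\cite{tutte,sch} that the crossing parities of independent edges
in any two drawings differ by a sequence of moves, each of which changes the
parity between one edge $a$ and all edges at one vertex. The edges at a vertex sum
to the zero form. Hence $\mathrm{cr}(\Gamma)$ modulo $\Omega$ does not depend
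on~$\Gamma$.

For $e=uv$ choose edges $a\ne e$ at $u$ and $c\ne e$ at $v$, and put
$\chi_e=a\wedge c$. The other choice at $u$ is the form $a+e$, and similarly at $v$,
so $\chi_e$ is well defined modulo $\Omega$. Fix a drawing $\Gamma_0$, and let $L$ be
the union of all sets $S\subseteq A$ with
\begin{equation}\label{eq:linear}
\mathrm{cr}(\Gamma_0)+\sum_{e\in S}\chi_e\in\Omega .
\end{equation}
This is a linear system, so $L$ can be found by Gaussian elimination.

Let $M$ be a minimal solution. In an embedding of $G/M$, uncontract each $uv\in M$
with exactly one crossing, between an edge at $u$ and an edge at $v$. The resulting
drawing shows that $M$ satisfies~\eqref{eq:linear}.

Finally, let $C,C'$ be vertex-disjoint cycles. All forms in $\Omega$ vanish on
$(C,C')$. So does $\mathrm{cr}(\Gamma_0)$, since two closed curves cross an even
number of times. As $G$ is cubic, $\chi_e(C,C')=1$ if and only if $e$ joins $C$ and
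$C'$. Thus every set satisfying~\eqref{eq:linear} has an even number of edges
between $C$ and $C'$.\qed
\end{proof}

\begin{definition}[Cell, Hexagon]
The edges in $L$ are \emph{live}. A \emph{cell} is a nonempty small set $X$ with
$d(X)\le5$ and no live edge in $\delta(X)$. A \emph{hexagon} is the vertex set $X$
of a 6-cycle of live edges with no live edge in $\delta(X)$.
\end{definition}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:structure}
If $(G,A)$ has a solution, then every vertex lies in a cell or in a hexagon.
\end{theorem}

\subsection{Cells}

Live edges that leave a small set from one of its cycles can be absorbed without
increasing the cut. We need two consequences of this.

\begin{lemma}\label{lem:grow}
Let $X$ be small and let $C$ be a cycle in $G[X]$.
\begin{enumerate}
\item[(a)] If $d(X)\le5$, then $C$ lies in a cell.
\item[(b)] Suppose that $d(X)\le 6$ and that $C$ lies in no cell. Let $vv'$ be an
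edge of $G-X$ such that $v$ is joined to $C$ by a live edge. Then every edge between
$v'$ and $X$ is live and has an end on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices outside $X$ that are joined to $C$ by a live edge,
and let $Z$ be a component of $G-X-N$. No vertex of $N$ has two neighbors in $Z$.
Otherwise it would lie on a cycle through $Z$ that is joined to $C$ by exactly one
live edge. Hence
\begin{equation}\label{eq:grow}
d(Z)\le e(X,Z)+|N|\le d(X).
\end{equation}
As $d(X\cup N)\le12$, there are at most four such components. Choose $Z$ to be one
that is not small. Then $X'=V\setminus Z$ is small by~\eqref{eq:unbreak}.

(a) Replacing a set by its 2-edge-connected component containing $C$ does not
increase $d$, because behind each bridge at least two further edges leave the set.
So we may take $X$ maximal among the small sets containing $C$ for which
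$d(X)\le5$ and $G[X]$ is 2-edge-connected.

Suppose that a live edge $uv$ leaves $X$ at $u$. Apply the construction above to a
cycle of $G[X]$ through $u$, and let $Y$ be the component of $G[X'\setminus X]$
containing $v$. Edges from $Y$ to $Z$ start at distinct vertices of $N$, so
$e(Y,Z)\le e(Y,X)$. Since $d(Y)\ge3$, we get $e(Y,X)\ge2$. The 2-edge-connected
component of $G[X']$ containing $X$ is therefore larger than $X$, a contradiction.
Thus $X$ is a cell.

(b) Suppose that an edge between $v'$ and $X$ violates the claim. If $v'\notin Z$,
this edge makes the second inequality in~\eqref{eq:grow} strict, so $d(X')\le5$. If
$v'\in Z$, then $v'$ has two neighbors in $X'$, so $d(X'\cup\{v'\})\le5$. Both cases
contradict~(a).\qed
\end{proof}

\subsection{The Dual Graph}

Fix a minimal solution $M$ and an embedding of $G/M$ in the sphere. They serve
only the analysis and are not known to the algorithm. The graph $G/M$ is
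3-edge-connected with degrees three and four, hence 2-connected. So its dual $D$ is
simple, and each face of $D$ is bounded by a 3-cycle (a \emph{triangle}) or a
4-cycle (a \emph{quad}).

We call the vertices of $D$ \emph{nodes}. We identify a triangle with an unmatched
vertex of $G$, a quad with the two ends of an edge of $M$, and $E(D)$ with
$E(G)\setminus M$. Thus sets of faces are vertex sets of $G$, and $d$ counts their
boundary edges. A \emph{disc} is the set of faces on one side of a cycle of $D$.

By alternation, consecutive sides of a quad are attached to different ends of its
matching edge. Therefore the faces at a node $p$ together form the vertex set of a
cycle $C_p$ of $G$. Its length is the degree of $p$ plus the number of quads
at~$p$.

Since $M\subseteq L$, cells are sets of faces. A face is \emph{free} if it lies in
no cell, and a node $p$ is \emph{visible} if $C_p$ lies in no cell. All nodes of a
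free face are visible. The two faces at a live edge of $D$ either lie in a common
cell or are both free; in the latter case we call the edge \emph{free}. A
\emph{frame} is a small disc of free faces bounded by a 6-cycle.
Lemma~\ref{lem:grow}(a) and~\eqref{eq:unbreak} give the following facts.

\begin{enumerate}
\item[(D1)] If $p$ is visible, then $C_p$ has length at least six. So $p$ has
degree at least three. If the degree is three, all faces at $p$ are quads, and we
call $p$ a \emph{center}. If it is four, at least two of them are quads.

\item[(D2)] If a set $Y$ of faces is not small and $d(Y)\le5$, then every visible
node lies on a face of $Y$. In particular, no cycle of length at most five
separates two visible nodes.

\item[(D3)] A cell is a disc, since it and its complement are connected. All
visible nodes of its faces lie on its boundary. So any two of them are joined by a
boundary path of length at most two.

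\item[(D4)] Let $R$ be a small disc of free faces. Let $P$ be a path that joins two
non-consecutive boundary nodes and otherwise runs outside $R$. Then $P$ forms a
cycle of length at least six with one of the two boundary arcs. Indeed, $P$ cuts
the outside into two discs; one of them is not small, and it misses a boundary
node of $R$, so (D2) applies.

\item[(D5)] Let $R$ be a set of at most 20 free faces with $G[R]$ connected.
Suppose that $R$ has at least six nodes or contains all faces at some node. Then
$d(R)\ge6$, and $R$ is a frame if $d(R)=6$. Indeed, if $d(R)\le6$, some component
$Z$ of $G-R$ is not small. If $d(Z)\le5$, then (D2) puts all nodes of $R$ on the
boundary cycle of $Z$, contrary to the assumption. So $d(Z)=6$ and
$Z=V\setminus R$.
\end{enumerate}

We use (D4) in three forms. If $d(R)\le6$, no edge outside $R$ joins two boundary
nodes; in particular, opposite nodes of a free quad are non-adjacent. If
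$d(R)\le5$, non-consecutive boundary nodes have no common neighbor outside $R$. If
$R$ is a frame, antipodal boundary nodes are not joined by a path of length at most
two that avoids the interior of $R$.

\subsection{Pairs, Links, and Hubs}

An edge $g$ of $D$ has \emph{type} TT, QT, or QQ according to its two faces. A
\emph{pair} of $g$ consists of one node from each of these faces, neither being an
end of $g$. For an end $m$ of $g$, the \emph{near pair at $m$} consists of the two
neighbors of $m$ that come before and after $g$ in the rotation at $m$. All other
pairs are \emph{long}. They exist only for type QQ: if $g=rs$ has the faces $rsxx'$
and $rsyy'$, then its long pairs are $\{x,y'\}$ and $\{x',y\}$.

A \emph{link} of two nodes is a face containing both, or a live edge having them as
a pair. The faces of a link are that face or the two faces of that edge. They are
all free or lie in a common cell. A link contains a curve joining its two nodes.
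Hence, if two pairs alternate on the boundary of a disc and have links outside the
disc, then these links share a face.

\begin{lemma}\label{lem:pairs}
The faces of a free live edge $g$ form a disc with all their nodes on its boundary.
The nodes of a near pair of $g$ have distance two in $D$, and those of a long pair
have distance three. Every pair of $g$ has a second link, different from $g$.
\end{lemma}

\begin{proof}
Suppose that both faces of $g=rs$ contain a third node $p$. If both contain the
edge $rp$, or both contain $sp$, then $r$ or $s$ has degree two, contrary to (D1).
Otherwise both faces are quads, and the cycle $rsp$ separates their fourth nodes,
contrary to (D2). This proves the first claim. The distances follow from (D4).

If no face contains both nodes of a pair $\{p,q\}$, then $C_p$ and $C_q$ are
disjoint. The edges of $G$ joining these cycles are exactly the edges of $D$ with
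the pair $\{p,q\}$. Now apply Lemma~\ref{lem:live}.\qed
\end{proof}

By (D3) and Lemma~\ref{lem:pairs}, a link of two visible nodes at distance three is
a free live edge of type QQ that has them as a long pair. If one of the nodes is
$p$, on the quad $F$ of this link, then the other is adjacent, along the second
quad, to the node of $F$ opposite~$p$.

\begin{lemma}\label{lem:cross}
Let $R$ be a frame with boundary $rx'xsyy'$. Suppose that $\{x,y'\}$ and $\{x',y\}$
both have distance three. Then they do not both have a link outside $R$.
\end{lemma}

\begin{proof}
Two such links share a free quad $F$, which contains one node of each pair. By
symmetry, $F$ contains $x,x'$ or $x,y$.

In the first case $F=xx't't$, where $t'$ is adjacent to $y'$ and $t$ to $y$. The
outside of $R$ is cut into $F$ and regions bounded by the closed walks $xsyt$,
$tyy't'$, and $t'y'rx'$. One of these regions is not small. It has at most four of
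the six boundary nodes of $R$, contrary to (D2).

In the second case $F=xs'yt$. By (D4), each of $s',t$ equals $s$ or lies outside $R$.
If neither equals $s$, then, up to exchanging their names, the cycle $xsyt$
separates $r$ from $s'$. So we may assume $s'=s$. The links lie outside $R$, so they
are the edge $yt$, with second face $F_1=ytu'y'$, and the edge $xt$, with second
face $F_2=xtux'$. We have $F_1\ne F_2$, since no face contains $x$ and $y'$.

The set $X=R\cup F\cup F_1$ satisfies $d(X)\le6$ and contains $C_y$. The sides $xt$
and $xx'$ of $F_2$ are consecutive, and $xt$ is live with an end on $C_y$. By
Lemma~\ref{lem:grow}(b), $xx'$ also has an end on $C_y$. Then a face contains $x'$
and $y$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:hub}
Every free live edge of type QQ has an end $c$ that is a center and satisfies one
of the following: all three edges at $c$ are live, or $c$ is adjacent to a center
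$c'$ and the four edges at $c$ and $c'$ other than $cc'$ are live.
\end{lemma}

\begin{proof}
Let $rs$ be the edge, with faces $Q=rsxx'$ and $Q'=rsyy'$. By
Lemmas~\ref{lem:pairs} and~\ref{lem:cross}, one of its long pairs has a second link
using $Q$ or $Q'$. By symmetry, assume that a second link of $\{x,y'\}$ uses $Q'$.
This link is the edge $sy$, and its other face has the form $F=ysxt$. So $s$ is a
center and $sr,sy$ are live. We may assume that $sx$ is not live.

By (D5), $R=Q\cup Q'\cup F$ is a frame with boundary $rx'xtyy'$. Consider the long
pair $\{x',y\}$ of $sr$ and the long pair $\{r,t\}$ of $sy$. By
Lemma~\ref{lem:cross}, one of them has a second link using a face of $R$. The roles
of $r$ and $y$ are symmetric, so let this pair be $\{x',y\}$. As the link is neither
$sr$ nor $sx$, it is $ry'$ or $xt$.

If it is $ry'$, its face outside $R$ is a quad containing the path $y'rx'$. Then $r$
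is a center, and $rx'$ is live by Lemma~\ref{lem:grow}(b) applied to $R$ and $C_s$. We
take $c=r$. If the link is $xt$, then in the same way $x$ is a center and $xx'$ is
live. We take $c=s$ and $c'=x$.\qed
\end{proof}

For the rest of this section we also declare each edge $cc'$ as in
Lemma~\ref{lem:hub} to be live. Its faces are free and were already connected by
live edges, so the cells and the components of $(V,L)$ do not change.
Lemma~\ref{lem:pairs} holds for $cc'$ as well: its near pairs lie on the third quads
at $c$ and $c'$, and each of its long pairs is a pair of another edge at $c$. We will
apply Lemma~\ref{lem:grow}(b) only once more, to a live edge with an end of degree
four in $D$, which therefore belongs to $L$.

A \emph{hub} is a center whose three edges are live and free. With our convention,
\emph{every free live edge of type QQ has a hub as an end}. Next we show that live
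edges tend to continue through their ends.

\begin{lemma}\label{lem:continue}
Let $g$ be a free live edge.
\begin{enumerate}
\item[(a)] Let $m$ be an end of $g$ that is the only common neighbor of the near pair
at $m$; this always holds for type QT. If a third face at $m$ is free, then $m$ has
degree four and the edge opposite $g$ at $m$ is live.
\item[(b)] If $g$ has type TT, then it has an end of degree four at which the
opposite edge is live, free, and of type QQ.
\item[(c)] Let $g,g'$ be free live edges of type QQ that are consecutive at a node $o$
which is not a center. Then $o$ has degree four, all its edges are live, and its
fourth face is a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The remark on type QT follows from (D4). Consider a second link of the near
pair $\{p,q\}$. If it lies in a cell, then by (D3) the boundary of this cell contains
the path $pmq$. The cell then contains all faces at $m$ except those of $g$, which is
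excluded. If the link is a quad, then $p,q$ have two common neighbors. So it is a
free live edge, and $\{p,q\}$ is its near pair at $m$. This gives the claim.

(b) By (D4), the only common neighbors of the pair $\{p,q\}$ of $g$ are the ends of
$g$. Suppose that a second link is a face or lies in a cell. This face or cell has a
path $pmq$ on its boundary, where $m$ is an end of $g$. Adding the two triangles of
$g$ gives a small set with $d\le5$ that contains $C_m$, although $m$ is visible. So
the link is a free live edge opposite $g$ at an end of degree four. It has type QQ by
(D1).

(c) The node $o$ has degree at least four. Let $p,r,q,s$ be consecutive neighbors
with $g=or$ and $g'=oq$. Neither $r$ nor $s$ is adjacent to $q$, since each is opposite
$q$ in a free quad. A common neighbor $m\ne o$ of $p$ and $q$ would thus give a cycle
$poqm$ separating $r$ from $s$. Hence (a) applies to $g$, and symmetrically to $g'$. So
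$o$ has degree four and all its edges are live.

Suppose that all four faces at $o$ are quads. Then its four neighbors are hubs. Let
$a_1,\dots,a_4$ be the nodes opposite $o$ in these quads. By the previous paragraph,
each $a_i$ is a center or has degree four with four live edges. Let $R$ consist of the
at most twelve faces at $a_1,\dots,a_4$. These are the quads at $o$, the third quads
at the four hubs, and the fourth faces at those $a_i$ that have degree four. Every
side of a face of the first two kinds is incident with some $a_i$, so it is not a
boundary edge of $R$.

A fourth face that is a triangle contributes at most one boundary edge. If a fourth
face is a quad $a_ibzb'$, then $b$ and $b'$ are hubs. Each of them has two of its three
neighbors among $a_1,\dots,a_4$, so all its faces lie in $R$. Such a quad contributes
no boundary edge. Hence $d(R)\le4$, contrary to the visibility of $o$.\qed
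\end{proof}

\subsection{Gates}

We now isolate a configuration that occurs whenever Theorem~\ref{thm:structure}
fails. We show that it forces further copies of itself all around the sphere.

\begin{definition}[Gate, Lune]
A \emph{gate} is a path $w_0w_1w_2w_3$ in $D$ together with a side of it. For
$i=1,2$, the node $w_i$ must have exactly one edge $w_iz_i$ on this side, and this
edge must be live, free, and either of type QT, or of type QQ with $z_i$ a hub. A
\emph{lune} is a frame with at most seven faces whose boundary consists of two gates
facing its interior, and whose \emph{poles}, the common ends of these gates, are
non-adjacent.
\end{definition}

For a gate, let $F_1,F,F_2$ denote the faces on its side at $w_0w_1$, $w_1w_2$, and
$w_2w_3$.

\begin{lemma}\label{lem:lune}
Every gate is one of the two gates of a lune.
\end{lemma}

\begin{proof}
In each case we list a set of free faces whose boundary edges lie on the given gate
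and on a second walk of length three from $w_0$ to $w_3$.

\emph{Case 1: $F=w_1w_2z$ is a triangle.} Then $F_1=w_0w_1zy_1$ and $F_2=w_3w_2zy_2$
are quads. By Lemma~\ref{lem:continue}(a), $z$ has degree four and $zy_1,zy_2$ are
live. If the fourth face at $z$ is a triangle, the second walk is $w_0y_1y_2w_3$.

Otherwise this face is a quad $zy_1ty_2$. Then $y_1,y_2$ are hubs, with third quads
$y_1w_0t_1t$ and $y_2w_3t_2t$. If $t$ were a center, then $t_1=t_2$, and our six faces
would have at most five boundary edges, contrary to (D5). By
Lemma~\ref{lem:continue}(c), the fourth face at $t$ is the triangle $tt_1t_2$, and
$tt_1,tt_2$ are live. The second walk is $w_0t_1t_2w_3$.

\emph{Case 2: $F$ is a quad and $F_1,F_2$ are triangles.} The second walk is
$w_0z_1z_2w_3$.

\emph{Case 3: $F$, $F_1=w_0w_1z_1y_1$, and $F_2=w_3w_2z_2y_2$ are quads.} Then $z_1,z_2$
are hubs with the common third quad $y_1z_1z_2y_2$. The second walk is $w_0y_1y_2w_3$.

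\emph{Case 4: up to symmetry, $F$ and $F_1=w_0w_1z_1y$ are quads and $F_2$ is a
triangle.} Then $z_1$ is a hub with third quad $yz_1z_2t$. By
Lemma~\ref{lem:continue}(a), $z_2$ has degree four and $z_2t$ is live. If the fourth
face at $z_2$ is a triangle, the second walk is $w_0ytw_3$.

Otherwise this face is a quad $z_2tuw_3$, and $t$ is a hub with third quad $tyvu$. If
$y$ were a center, then $v=w_0$, again contrary to (D5). By
Lemma~\ref{lem:continue}(c), the fourth face at $y$ is the triangle $yvw_0$, and $yv$ is
live. The second walk is $w_0vuw_3$.

In Case~2 the listed faces have six distinct nodes by Lemma~\ref{lem:pairs}. In the
other cases they include all faces at $z$ or $z_1$. So they form a frame by (D5), and
the second walk is a path. The live edges and hubs found above make it a gate.
Every interior edge of the frame is incident with $w_1$, $w_2$, or an interior node.
Together with (D4), this shows that $w_0$ and $w_3$ are non-adjacent.\qed
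\end{proof}

\begin{lemma}\label{lem:reflect}
The path $w_0w_1w_2w_3$ of a gate of a lune $R$ is also a gate facing the outside
of~$R$.
\end{lemma}

\begin{proof}
The sets $\pi_1=\{w_0,w_2\}$ and $\pi_2=\{w_1,w_3\}$ are near pairs of $w_1z_1$ and
$w_2z_2$. Call a common neighbor of $\pi_i$ other than $w_i$ \emph{extra}. The node
$w_0$ is not adjacent to $w_3$. Nor is it adjacent to $z_2$, since these two nodes form
a pair of $w_1z_1$ or are opposite in the quad $F_1$. Hence, by (D4), an extra neighbor
of $\pi_1$ lies strictly outside $R$. The same holds for $\pi_2$.

If both pairs had extra neighbors, these would coincide by planarity. This would
give a path of length two between the poles, contrary to (D4). So we may assume
that $\pi_2$ has none.

Choose second links of $\pi_1$ and $\pi_2$. Both lie outside $R$. This is clear for a
link in a cell. A free link of $\pi_i$ either has an extra neighbor on each of its
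faces, or is an edge opposite $w_iz_i$ at $w_i$, and so it lies outside as well.
Thus the two links share a face. If this face were in a cell, then (D3) would join
the poles by a path forbidden by (D4). So both links are free. As $\pi_2$ has no
extra neighbor, $w_2$ has degree four and its outer edge $w_2m$ is live and free.

Suppose that $\pi_1$ has an extra neighbor; it must be $m$. The face $F'$ between
$w_2m$ and $w_2w_3$ is a quad, since otherwise $w_0mw_3$ violates (D4). Let $Y$ be the
side of the cycle $w_0w_1w_2m$ that does not contain $R$. It is small by (D2), as it
misses $w_3$. The set $X=R\cup Y$ has $d(X)=6$, is small, and contains $C_{w_1}$. The
sides $w_2m$ and $w_2w_3$ of $F'$ are consecutive, and the first is live with an end
on $C_{w_1}$. By Lemma~\ref{lem:grow}(b), $w_2w_3$ has an end on $C_{w_1}$ too. Then
$w_1$ lies on $F_2$, contrary to Lemma~\ref{lem:pairs}.

So neither pair has an extra neighbor. By Lemma~\ref{lem:continue}(a), $w_1$ also has
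degree four and a free live outer edge. Neither outer edge has type TT, since its
other end would be an extra neighbor. If one has type QQ, its other end is a
hub.\qed
\end{proof}

\begin{lemma}\label{lem:nogate}
There is no gate.
\end{lemma}

\begin{proof}
Otherwise Lemmas~\ref{lem:lune} and~\ref{lem:reflect} give lunes
$(R_i)_{i\in\mathbb Z}$, not necessarily distinct, such that the two boundary paths of
$R_i$ have $R_{i-1}$ and $R_{i+1}$ on their other sides. The union of all $R_i$ has no
boundary edge, so it is $V$. The union of finitely many consecutive lunes has at most
six boundary edges, all on its first and last path. Each lune contains at most 14
vertices of $G$. Adding lunes one at a time, we therefore reach a set that
violates~\eqref{eq:unbreak}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:structure}]
First let $c$ be a hub. We claim that no boundary edge of the union of its three
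quads is live. Suppose that $F=caha'$ is one of these quads and $ah$ is live. If $ah$
has type QT or $a$ is a hub, then the opposite sides $a'c$ and $ha$ of $F$ define a
gate with middle edge $a'h$. Otherwise $h$ is a hub, so all sides of $F$ are live and
of type QQ. If $a$ and $a'$ are both centers, then $F$ and its four neighboring quads
have at most four boundary edges, contrary to (D5). So
Lemma~\ref{lem:continue}(c) applies at $a$ or $a'$. It yields a triangle with two live
edges of type QT, which defines a gate. The claim now follows from
Lemma~\ref{lem:nogate}. In particular, no edge at $c$ was made live by our
convention, and the three quads at $c$ form a hexagon.

It remains to exclude a component $K$ of $(V,L)$ that consists of free faces and has
no live edge of type QQ. Some face of $K$ has two live sides. Otherwise $K$ would be
a connected set of at most three vertices, hence a cell.

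Two opposite live sides of a quad of $K$ define a gate. Two consecutive live sides
of a quad meet in a node whose edges are all live, by
Lemma~\ref{lem:continue}(a). So in any case $K$ contains a triangle $w_1w_2z$ with
$zw_1$ and $zw_2$ live. If both have type QT, we have a gate. Let $zw_1$ have type TT.

Let $m$ be the end of $zw_1$ given by Lemma~\ref{lem:continue}(b). The opposite edge
at $m$ leads to a hub $c$. By the claim, the remaining two edges at $m$ are not live.
Hence $m=w_1$, and the other face at $w_1w_2$ is a free quad $w_1caw_2$. Now $w_2$ has
degree four and its edge opposite $zw_2$ is live. This follows from the same argument
if $zw_2$ has type TT, and from Lemma~\ref{lem:continue}(a) if it has type QT. But
this edge is $w_2a$, which contradicts the claim.\qed
\end{proof}

\section{Complexity of Strong Embeddability for Small Blocks}\label{sec:complexity}

We first turn Theorem~\ref{thm:structure} into an algorithm and then prove the
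matching hardness result.

\subsection{Blocks of Size Three}

Let $G$ be simple, cubic, and 3-edge-connected. A \emph{piece} is a nonempty proper
subset $X$ of $V$ such that $G[X]$ and $G-X$ are connected. For a cyclic order
$\sigma$ of $\delta(X)$, form a new instance as follows. Replace $G-X$ by a cycle of
length $d(X)$, the \emph{ring}, and attach the edges of $\delta(X)$ to its vertices in
the order $\sigma$. Allow only the edges of $A$ inside $X$. The \emph{list}
$\Lambda(X)$ consists of the orders for which this instance has a solution. It is
closed under reversal.

\begin{lemma}\label{lem:glue}
Let $V$ be partitioned into pieces, and let $H$ arise by contracting each piece and
deleting loops. There is a solution using no edge between different pieces if and
only if $H$ has a planar embedding in which the rotation at each piece belongs to
its list.
\end{lemma}

\begin{proof}
Given such a solution $M$, contract all pieces in an embedding of $G/M$. Let $\sigma$
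be the resulting rotation at $X$. If we instead contract only the complement of $X$,
we get a vertex whose rotation is the reverse of $\sigma$. Replacing this vertex by a
ring shows that $\sigma\in\Lambda(X)$.

Conversely, take for each piece a solution for its rotation and an embedding of the
contracted instance. The piece is connected, so it lies on one side of its ring.
Substitute this side, mirrored if necessary, for the corresponding vertex
of~$H$.\qed
\end{proof}

Consider a list of cyclic orders of six edges. Fix a partition of the edges into
three pairs and a cyclic order of these pairs. A member of the list in which the
pairs are consecutive and appear in this order is described by three bits, one for
the order within each pair. The list is \emph{tame} if, for all such choices, the
resulting subset of $\{0,1\}^3$ is definable by a 2-CNF formula.

\begin{lemma}\label{lem:tame}
If a piece induces a 6-cycle with all edges in $A$, then its list is tame.
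\end{lemma}

\begin{proof}
Number the outgoing edges $1,\dots,6$ along the cycle. The ring lies on one side of
the contracted cycle. So, up to reversal, the list consists of the orders obtained
from $123456$ by exchanging neighbors along a matching $S$ of the cycle.

Suppose that three given pairs are consecutive in such an order. Their positions
form one of the two perfect matchings $N$ of the cycle. For
$|S\setminus N|=0,1,2,3$ the pairs are, up to symmetry,
\[
12\,|\,34\,|\,56,\qquad 12\,|\,35\,|\,46,\qquad 13\,|\,25\,|\,46,\qquad
14\,|\,25\,|\,36,
\]
respectively. These four patterns are inequivalent. For the first, all eight triples
occur. For the second, the pairs determine $N$ and $S\setminus N$, and only one edge of
$N$ can be added to $S\setminus N$. For the last two, $S\cap N=\emptyset$, and $S$ is
determined by $N$ and the pairs. Each $S$ yields one triple for the given cyclic order
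of the pairs. Thus the last three patterns have at most two triples, and every such
set is definable in 2-CNF.\qed
\end{proof}

\begin{lemma}\label{lem:lists}
Let $H$ be a 2-connected loopless multigraph of maximum degree at most six with a
list of rotations at each vertex. If the lists at vertices of degree six are tame,
one can decide in polynomial time whether a planar embedding respects all lists.
\end{lemma}

\begin{proof}
We may assume that $H$ is planar. Its embeddings correspond to independent choices
of embeddings for the skeletons of its SPQR-tree~\cite{dbt}. By the degree bound,
each skeleton has at most $5!$ embeddings. Root the tree at an edge of $H$. For a
tree node with poles $s,t$, consider the embeddings of its pertinent graph plus the
parent edge $st$ that respect all lists except those at $s$ and $t$. We compute,
bottom-up, the table of all pairs of linear edge orders at $s$ and $t$ that occur in
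these embeddings. At the root we then check the last two lists.

To test an entry, try every embedding of the skeleton. For each child edge of the
skeleton and each of its ends $v$, introduce a variable for the linear order of the
edges of $H$ at $v$ that it represents. A variable representing a single edge is a
constant, and the entry fixes the variables at the poles. Every other variable has
a bounded domain and occurs in two constraints: the table of the child and the list
at $v$.

Tables have arity at most two. A list involves at most two non-constant variables,
unless its vertex has six edges divided into three pairs. In that case its three
variables are Boolean and, by tameness, the constraint is a 2-CNF formula.

Eliminate, one by one, the variables that occur in no ternary constraint: replace
the at most two constraints containing such a variable by the projection of their
conjunction. The new constraint has arity at most two, and no variable gains
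occurrences. What remains is an instance of \textsc{2Sat}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:matching}]
We describe a recursive algorithm.

\emph{Step 1: cuts with at most two edges.} Delete bridges and treat components
separately. If a bridgeless component has a cut $\{u_1v_1,u_2v_2\}$, with $u_1,u_2$ on
one side, replace the cut by edges $u_1u_2$ and $v_1v_2$ that are not in $A$, and
discard loops. Solutions of the two sides combine to a solution of the component.
Conversely, a solution restricts to a solution of each side. Indeed, a path through
the other side is not entirely contracted by a matching, so it can play the role of
the new edge. After repeating these steps, all components are 3-edge-connected.
Those with fewer than $2400$ vertices are solved by brute force. So let $G$ be simple,
cubic, and 3-edge-connected, with $n\ge2400$. We test~\eqref{eq:unbreak} by
enumerating all cuts with at most six edges.

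\emph{Step 2: a set $X$ violates~\eqref{eq:unbreak}.} For each $S\subseteq\delta(X)$,
let $X'$ consist of $X$ and the outer ends of the edges in $S$. Then $d(X')\le12$, and
a solution $M$ with $M\cap\delta(X)=S$ has no edge in $\delta(X')$. Let $Y$ be a
largest component of $G-X'$, and let $Z$ be a largest component of $G-Y$. Both graphs
have at most four components. Hence $Z$ and $V\setminus Z$ are pieces with at least
$n/100$ vertices each, and $\delta(Z)\subseteq\delta(Y)\subseteq\delta(X')$. Compute
their lists recursively. By Lemma~\ref{lem:glue}, a solution exists if and only if,
for some $S$, the two lists intersect.

\emph{Step 3: condition~\eqref{eq:unbreak} holds.} Compute $L$ and enumerate all
cells. Reject if some vertex lies in neither a cell nor a hexagon; this is correct
by Theorem~\ref{thm:structure}. For intersecting cells $X,Y$, the standard inequality
\[
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y)
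\]
shows that one of the differences, say $X\setminus Y$, is empty or a cell. Replace $X$
by it. This decreases the total size of the family and preserves its union. After
polynomially many steps we have disjoint cells, and each of them is a piece.

The uncovered vertices form disjoint hexagons. Such a hexagon induces a chordless
cycle and has a connected complement. Otherwise it would lie in a small set with
$d\le4$, hence in a cell by Lemma~\ref{lem:grow}(a). We have thus partitioned $V$ into
small pieces with no live edge between them. By Lemma~\ref{lem:live}, no minimal
solution uses an edge between different pieces. The contracted graph $H$ is
2-connected, since every piece has a connected complement. Compute the lists
recursively and apply Lemmas~\ref{lem:glue}--\ref{lem:lists}.

\emph{Running time.} Apart from its recursive calls, each step takes time $O(n^b)$ for
a constant $b$. Step~1 does not increase the total number of vertices. In Steps~2
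and~3, each recursive instance has at most $0.99n+12\le0.995n$ vertices. Their total
size is at most $\kappa n$ for an absolute constant $\kappa$. Choose $a\ge b$ with
$\kappa\cdot0.995^{\,a-1}\le1/2$. By induction, the running time is $O(n^a)$.\qed
\end{proof}

Theorem~\ref{thm:main}(i) follows from Lemma~\ref{lem:blocks} and
Theorem~\ref{thm:matching} with $A=E(G)$.

\subsection{Blocks of Size Four}

Kratochv\'{\i}l~\cite{kr94} proved that \textsc{3Sat} is NP-complete for formulas with
three distinct variables per clause and a planar 3-connected incidence graph. We use
the following NP-complete variant~\cite[Lemma~3.4]{dev}. Besides the clauses there
are equality constraints between variables. The graph $J$ consisting of the
incidence graph and one edge per equality is simple, cubic, 3-connected, and given
with a planar embedding.

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
A planar support certifies membership in NP. For hardness, replace each vertex of $J$
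by a gadget with terminal elements $1,\dots,6$. Assign the \emph{ports} $(1,2)$, $(3,4)$,
$(5,6)$ clockwise to the three incident edges.

A \emph{variable gadget} is a cyclic sequence of six blocks of size three. Consecutive
blocks share one non-terminal element, and the blocks contain the terminals
$1,6,3,2,5,4$ in this order. A \emph{clause gadget} is the cyclic sequence
\[
B_1=\{3,5,e,f\},\quad B_2=\{2,6,e,g\},\quad B_3=\{4,g,h\},\quad B_4=\{1,f,h\}.
\]
In both gadgets, assign the blocks alternately to $\mathcal P_0$ and $\mathcal P_1$.

Let an edge of $J$ have the ports $(a,b)$ and $(a',b')$. If it is a negated occurrence,
join $a$ to $a'$ and $b$ to $b'$ by \emph{wires}. Otherwise join $a$ to $b'$ and $b$ to
$a'$. A wire is a path with one or two edges, each of which is a block. We choose its
length so that every element lies in one block of each partition. All blocks have size
at most four, and any two share at most one element.

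Consider a planar support, without edges that lie in no block. Contracting the
gadgets gives an embedding of $J$ with every edge replaced by two wires. Since $J$ is
3-connected, parallel wires are consecutive at both ends, and, up to a global
reflection, the ports appear clockwise everywhere. Give a port $(a,b)$ the bit $0$ if
$a$ precedes $b$ clockwise, and the bit $1$ otherwise. The two bits of an edge differ
exactly if it is a negated occurrence. The rest of the support is connected, so each
gadget is drawn in a disc whose boundary its wires reach in the order given by its
three bits. Conversely, such drawings with compatible bits combine to a planar
support. It suffices to show that a variable gadget admits exactly $000$ and $111$, and
that a clause gadget admits exactly the triples other than $000$.

A support of the variable gadget contains disjoint paths from $1$ to $6$ and from $2$
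to $5$. Their ends cannot alternate, so the first and third bits agree. Disjoint paths
from $6$ to $3$ and from $5$ to $4$ show that the second and third bits agree. Now group
the six blocks into three consecutive couples, and span each couple by a star centered
at its shared element. The two terminals of a couple can then be exchanged. The two
groupings give the cyclic orders $123456$ and $214365$, that is, $000$ and $111$.

Suppose that the clause gadget is drawn with the order $123456$. Let $\alpha$ be a path
from $3$ to $5$ in $B_1$ and $\beta$ a path from $6$ to $2$ in $B_2$, both extended along
the wires to the boundary of the disc. A path from $4$ to $2$ in $B_2\cup B_3$ must meet
$\alpha$, so $e$ lies on $\alpha$. A path from $1$ to $3$ in $B_1\cup B_4$ must meet
$\beta$, so $e$ lies on $\beta$. Thus $\alpha$ and $\beta$ meet exactly in $e$ and cut the
disc into four sectors. The set $B_3\cup B_4$ is connected and avoids both paths. But the
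wires at $4$ and $1$ end in different sectors, a contradiction.

For the other seven triples, draw the cycle $efhg$ and attach the terminals as leaves
according to the following table, in which $*$ is an arbitrary bit.
\[
\begin{array}{c|ccc}
\text{bits}&\text{ at }f\ &\text{ at }g\ &\text{ at }e\ \\\hline
10{*}&1,3&4&2,5,6\\
01{*}&1&2,4&3,5,6\\
11{*}&1&4&2,3,5,6\\
001&1,5&4,6&2,3
\end{array}
\]
Each row gives a support, and its three groups are intervals of the required cyclic
order. So this support can be drawn in the disc.\qed
\end{proof}

\section{Consequences and Conclusion}

Strong embeddability of two partitions changes from polynomial to NP-complete between
block sizes three and four. Since Theorem~\ref{thm:matching} does not require a
bipartite graph, it has two further consequences.

\begin{corollary}
The following can be decided in polynomial time:
\begin{enumerate}
\item[(a)] whether a graph of maximum degree at most three is a string graph;
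\item[(b)] whether a hypergraph has a planar support, if each hyperedge has at most three
vertices and each vertex lies in at most two hyperedges.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(a) follows from Theorem~\ref{thm:matching} and~\cite[Theorem~7]{cef}. For~(b),
delete isolated vertices and add a singleton hyperedge for each vertex of degree one.
The proof of Lemma~\ref{lem:blocks} then applies unchanged.\qed
\end{proof}

Athenst\"adt et al.~\cite{ahn} also asked about \emph{single-intersection} strong
embeddings, in which the intersection of any two regions is connected or empty. Such an
embedding exists if and only if a strong embedding exists after every nonempty
intersection of two blocks is reduced to one element. Hence both parts of
Theorem~\ref{thm:main} hold for this class as well.

Several questions remain. It would be desirable to have an algorithm with a small
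exponent. Our reduction uses blocks of size four in both partitions, and we do not know
the complexity when the bound is three for one partition and four for the other.
Finally, we have not settled the other case of Devine's problem~\cite{dev}, that of
linear 3-uniform hypergraphs of maximum degree three.

\end{document}
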